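\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\QED}{\hfill {\bf QED}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{nta}[theorem]{Notation}
\numberwithin{equation}{section}

\title{\bf Pseudo--Anosov flows and arbitrary symplectic forms on
4--manifolds with free circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $M^4$ be a principal circle bundle over a closed
hyperbolic 3--manifold $N$, and let $\om$ be any symplectic form on
$M$, with no invariance assumed. The class of $\om$ determines a
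fibered face of the Thurston ball, hence a pseudo--Anosov flow on $N$.
We prove that every almost complex structure tamed by $\om$ contains
this flow. Closed orbits are realized by disjoint embedded holomorphic
tori, and all orbits are shadowed, with one uniform constant, by
holomorphic cylinders. As an application we express the homotopy groups
of the space of all symplectic forms with a given image in $H^1(N,\R)$
as direct limits of those of spaces of cohomologous forms.

\smallskip

\noindent {\bf AMS classification (2020)}: 53D05, 53D45, 57K43, 37D20
\end{abstract}

\bigskip

\section{Introduction}

Let $M$ be a closed 4--manifold. Two symplectic forms on $M$ are
{\it homotopic} if a path of symplectic forms joins them, and
{\it isotopic} if the path can be chosen inside one cohomology class.
An almost complex structure $J$ is {\it tamed} by $\om$ if
$\om(v,Jv)>0$ for all $v\neq0$. Most of what is known about homotopy
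and isotopy comes from $J$--holomorphic curves. When $b^+(M)=1$ there
are enough of them to turn a homotopy between cohomologous forms into
an isotopy \cite{MD1}. When $b^+(M)>1$ there are few, and for a form
which is not given by some construction one usually knows only their
homology classes.

Symmetry changes the situation. Let the circle act freely on $M$, with
generator $X$ and quotient map $\pi:M\to N$. Hajduk and Walczak
\cite{HW} reduced the study of invariant symplectic forms to that of
nonsingular closed 1--forms on $N$, and so to the Thurston norm. They
also attached to an invariant $J$ the vector field $Y=\pi_*JX$. The
preimage of an orbit of $Y$ is a holomorphic torus or cylinder, and if
$J$ is tamed by an invariant form, then $Y$ is transverse to a fibration
of $N$. For hyperbolic $N$, Nielsen--Thurston theory and Handel's
shadowing theorem \cite{Han} then show that the flow of $Y$ contains a
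copy of every orbit of a pseudo--Anosov flow.

The motivation of \cite{HW} was the space of all symplectic forms, and
one wants to know how much of this picture survives without symmetry.
Friedl and Vidussi \cite{FV} answered the cohomological part of the
question. For any symplectic form $\om$ on $M$, the class
$\al\in H^1(N,\R)$ obtained by integrating $\om$ along the circles lies
in the open cone over a fibered face. On the other hand, spaces of
cohomologous forms can be disconnected, as was shown for irrational
ruled surfaces in \cite{LWXZ} and for $T^4$ in \cite{LZ}. It is not known
whether every symplectic form on $M$ is diffeomorphic to an invariant
one, or even homotopic to such a form.

In this paper we show that the dynamics survives in full. Let $N$ be
hyperbolic, let $\om$ be an arbitrary symplectic form on $M$, and let
$J$ be an arbitrary structure tamed by $\om$. Let $\varphi$ be the
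pseudo--Anosov flow of the face containing $\al$. We prove that for
every closed orbit $\gamma$ of $\varphi$ there is an embedded
$J$--holomorphic torus homotopic to $\pi^{-1}(\gamma)$, and that these
tori are pairwise disjoint (Theorem \ref{tori}). Their geometry is
bounded independently of $\gamma$. Consequently every orbit of
$\varphi$, closed or not, is followed at a uniformly bounded distance
by a holomorphic cylinder (Theorem \ref{shadow}). No genericity of $J$
is required.

There are three main ingredients. The theorems of Taubes,
Meng--Taubes and Baldridge give, in each finite cover, a holomorphic
torus of small area. Separability properties of $\pi_1N$, which rest on
the work of Agol and Wise, give a cover in which this torus must lie in
a prescribed homotopy class. Finally, a subdivision argument finds short
essential loops at bounded intervals along each torus, and this yields
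the uniform estimates.

Several of these ideas have predecessors. For the standard form on the
product of a circle and a mapping torus, the relation between
holomorphic tori and periodic orbits is due to Ionel and Parker
\cite{IP2}. Finite covers were applied to arbitrary forms in \cite{FV},
and were used to tell periodic orbits apart by Liu \cite{Liu}. Theorem
\ref{shadow} is modelled on Handel's theorem and on Bangert's
construction of complex lines in tori with a linear symplectic form
\cite{Ban}. For recent work on entire curves in surface bundles see
\cite{Ng}.

In the last section we return to the space of forms. Inflation along
the tori shows that two cohomologous forms, joined by a homotopy which
keeps $\al$ fixed, become isotopic after a stabilization, and that the
same holds for families (Theorem \ref{stab}).

These results fall short of the uniqueness problem itself. We do not
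prove that every form is diffeomorphic to an invariant one, and we
cannot remove the stabilization from Theorem \ref{stab}.

\section{Holomorphic tori for arbitrary symplectic forms}\label{sectori}

From now on $N$ is a closed, connected, orientable hyperbolic
3--manifold, $\Gamma=\pi_1N$, and $\pi:M\to N$ is a principal bundle
with group $S^1=\R/\Z$ and any Euler class. We fix a symplectic form
$\om$ on $M$ and orient $M$ by $\om^2$. Since $M$ is aspherical, there
are no nonconstant holomorphic spheres in $M$ or in its covers, for any
tamed $J$.

\begin{nta}
Let $\bar\om$ be the average of $\om$ over the circle. It is closed and
cohomologous to $\om$, but may be degenerate. Define a closed 1--form
$\bar\al$ on $N$ by $\pi^*\bar\al=\iota_X\bar\om$, and put
$\al=[\bar\al]=\pi_*[\om]$. For a loop $c$ in $N$ let $T_c\to M$ be the
torus of fibers over $c$, oriented so that $\int_{T_c}\om=\al(c)$.
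\end{nta}

By \cite{FV}, $\al$ lies in the open cone over a fibered face of the
Thurston ball. Fried \cite{Fr1,Fr2} associates to this face a flow
$\varphi$ on $N$, the suspension of a pseudo--Anosov map, whose cross
sections represent the integral classes in the cone. We use the same
letter for its lifts to covers. A {\it closed orbit} is always traversed
once, and we identify it with an element of $\Gamma$ up to conjugacy.
We need the following standard properties; see \cite{Fr1,Fr2,FLP}.

\begin{enumerate}
\item[(P1)] If $f:\HH^3\to\R$ is a primitive of the lift of $\bar\al$,
there are $c_0,C_0>0$ with $f(\varphi_tx)-f(x)\geq c_0t-C_0$ for all $x$
and all $t\geq0$. In particular $\al$ is positive on closed orbits, and
only finitely many of them have $\al(\gamma)$ below a given bound.

\item[(P2)] Closed orbits are dense in $N$. The convex cone
$\mathcal C\subset H_1(N,\R)$ which they span is generated by finitely
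many of them and has nonempty interior.

\item[(P3)] A nontrivial element of $\Gamma$ preserves at most one flow
line in $\HH^3$. Hence for a closed orbit $\gamma$ the group
$\langle\gamma\rangle$ is its own centralizer, and no nontrivial power
of another closed orbit is conjugate into $\langle\gamma\rangle$.

\item[(P4)] The fixed point index $i(\gamma)$ of the return map along a
closed orbit is nonzero. It equals $1$ or $1-p$, where $p\geq2$ is the
number of prongs.
\end{enumerate}

We begin with the homotopy classes of holomorphic tori.

\begin{lemma}\label{homot}
Let $J$ be tamed by $\om$ and let $u:T^2\to M$ be a nonconstant
$J$--holomorphic map. The image of $\pi_1T^2$ in $\Gamma$ is generated
by an element $g$ with $\al(g)>0$, and $u$ is homotopic to the composition
of $T_g\to M$ with a map $T^2\to T_g$ of degree $d\geq1$. The area of $u$
is $d\,\al(g)$. The maps $u$ of area at most $E$ give only finitely many
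conjugacy classes of elements $g$.
\end{lemma}

{\bf Proof}. An abelian subgroup of $\Gamma$ is trivial or infinite
cyclic. In the first case $u$ lifts to a cover homotopy equivalent to a
circle and has zero area, which is impossible. So the image is
$\langle g\rangle$, and $u$ lifts to a cover homotopy equivalent to $T_g$.
This gives the factorization, and the area is $d\,\al(g)>0$. After
replacing $g$ by $g^{-1}$ if necessary, both factors are positive.

Consider a sequence of such maps with bounded area. A subsequence has
a Gromov limit, which is a nonconstant stable map of genus one. As all
spheres are constant, its domain is a smooth torus. So the convergence
is smooth after reparametrization, and the last claim follows. \QED

The next lemma contains all the gauge theory which we use. Let $K$ be
the canonical class of $\om$.

\begin{lemma}\label{small}
Assume $b_1(N)\geq3$. Let $\ell$ be the least value of $\al$ on a closed
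orbit, and suppose that the sum $m$ of the indices of all closed orbits
with $\al(\gamma)=\ell$ is nonzero. Then every $J$ tamed by $\om$ admits a
nonconstant holomorphic torus of area at most $\ell$. Moreover
$K\cdot[T_c]=0$ for every loop $c$.
\end{lemma}

{\bf Proof}. The Gysin sequence gives $b^+(M)\geq b_1(N)-1\geq2$. Let
$\mathfrak s_\om$ be the canonical $\mathrm{spin}^c$ structure and put
$$
\Sigma(q)=\sum_{A\in H^2(M,\Z)}SW_M(\mathfrak s_\om+A)\,q^{[\om]\cdot A}.
$$
By Taubes \cite{Ta1,Ta2}, $SW_M(\mathfrak s_\om)=\pm1$, and every other
nonzero term has $[\om]\cdot A>0$. Thus $\Sigma(q)$ equals $\pm1$ plus
terms with positive exponents.

We compute $\Sigma$ from three known formulas. Baldridge \cite{Ba}
proved that for $b^+(M)>1$ the invariant $SW_M(\mathfrak s)$ is, up to
an overall sign, the sum of $SW_N(\mathfrak t)$ over all $\mathfrak t$
with $\pi^*\mathfrak t=\mathfrak s$. Meng and Taubes \cite{MT} proved
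that for $b_1(N)\geq2$ the generating function of $SW_N$ in the group
ring of $H_1(N)/\mathrm{torsion}$ is the Alexander polynomial
$\Delta_N$, up to a unit. By the Lefschetz formula in the maximal free
abelian cover \cite{Fr3}, $\Delta_N$ equals, up to a unit, the series
$$
\exp\sum_\gamma\sum_{k\geq1}\frac{i(\gamma^k)}{k}\,[\gamma]^k,
$$
where $i(\gamma^k)$ is the index of the $k$th iterate of the return map.
Since $[\om]\cdot\pi^*PD(c)=\pm\al(c)$ with a fixed sign, and $\Delta_N$
is symmetric, we obtain
\begin{equation}\label{zeta}
\Sigma(q)=\pm q^{r}\exp\sum_\gamma\sum_{k\geq1}
\frac{i(\gamma^k)}{k}\,q^{k\al(\gamma)}
=\pm q^r\,(1+mq^\ell+\cdots)
\end{equation}
for some $r\in\R$. Comparing the lowest terms gives $r=0$. So there is a
class $A$ with $SW_M(\mathfrak s_\om+A)\neq0$ and $[\om]\cdot A=\ell$.

By Baldridge's formula both $\mathfrak s_\om$ and $\mathfrak s_\om+A$
are pulled back from $N$. Hence $K$ and $A$ are pulled back too. This
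gives $K\cdot[T_c]=0$ and $A^2=K\cdot A=0$.

Taubes' theorem $SW=Gr$ \cite{Ta3} shows that the Gromov invariant of $A$
is nonzero. This invariant can be computed with any generic tamed
structure $J'$ (see \cite{MD2,IP1}). So $A$ is dual to $\sum m_jC_j$,
where $m_j\geq1$ and the $C_j$ are disjoint embedded connected
$J'$--holomorphic curves with $C_j^2=K\cdot C_j$. By adjunction $C_j^2$
is the genus of $C_j$ minus one, and this is nonnegative since there
are no spheres. As $\sum m_j^2C_j^2=A^2=0$, every $C_j$ is a torus, and
its area is at most $\ell$. Now let $J'$ tend to $J$ and take a Gromov
limit, as in the proof of Lemma \ref{homot}. \QED

To pass from areas to homotopy classes we need suitable covers. We use
two consequences of the virtual specialness of $\Gamma$ \cite{Ag}. Every
convex cocompact subgroup of $\Gamma$ is a retract of a subgroup of
finite index \cite{HaW}. Every subgroup of finite index is conjugacy
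separable, that is, two nonconjugate elements remain nonconjugate in
some finite quotient \cite{HWZ}.

\begin{lemma}\label{sep}
Let $\gamma\in\Gamma$ be nontrivial and let $S\subset\Gamma$ be a finite
set, no element of which is conjugate into $\langle\gamma\rangle$. There
is a subgroup $\Gamma'$ of finite index such that $\gamma\in\Gamma'$,
$b_1(\Gamma')\geq3$, and $\Gamma'$ contains no $\Gamma$--conjugate of an
element of $S$.
\end{lemma}

{\bf Proof}. Take two elements of $\Gamma$ with four distinct fixed
points in the interior of a fundamental domain of $\langle\gamma\rangle$
on the sphere at infinity. By Klein's combination theorem, $\gamma$ and
high powers of these elements freely generate a Schottky group. Let
$\Gamma_1$ be a subgroup of finite index which retracts onto it. Then
$b_1(\Gamma_1)\geq3$, and there is a retraction
$\rho:\Gamma_1\to\langle\gamma\rangle$.

The $\Gamma$--conjugates of elements of $S$ which lie in $\Gamma_1$ form
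finitely many $\Gamma_1$--conjugacy classes. Let $s_1,\dots,s_n$
represent them. No $s_j$ is conjugate to $\rho(s_j)$, so there is a
finite quotient $h:\Gamma_1\to Q$ in which $h(s_j)$ and $h\rho(s_j)$ are
nonconjugate for every $j$. Put
$$
h'=(h,h\rho):\Gamma_1\to Q\times Q,\qquad
\Gamma'=h'^{-1}\langle h'(\gamma)\rangle .
$$
Suppose that a $\Gamma_1$--conjugate of $s_j$ has the same image under
$h'$ as $\gamma^k$. The image of $h\rho$ is abelian, so the second
coordinate gives $h\rho(s_j)=h(\gamma^k)$. The first coordinate shows
that $h(s_j)$ is conjugate to $h(\gamma^k)$, a contradiction. Finally
$b_1(\Gamma')\geq b_1(\Gamma_1)\geq3$. \QED

We can now prove the first main result.

\begin{thm}\label{tori}
Let $\om$ be any symplectic form on $M$ and let $J$ be any almost complex
structure tamed by $\om$. For every closed orbit $\gamma$ of $\varphi$
there is an embedded $J$--holomorphic torus $Z_\gamma$ homotopic to
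$T_\gamma$. The tori belonging to different orbits are disjoint.
\end{thm}

{\bf Proof}. Put $\ell=\al(\gamma)$. Let $S$ contain one representative
of each of the following conjugacy classes:
\begin{enumerate}
\item[(a)] the powers $\delta^k$, $k\geq1$, of closed orbits
$\delta\neq\gamma$ with $k\al(\delta)\leq\ell$;
\item[(b)] the elements $g$ which Lemma \ref{homot} associates to
$J$--holomorphic tori of area at most $\ell$, and which are not
conjugate into $\langle\gamma\rangle$.
\end{enumerate}
By (P1) and Lemma \ref{homot} the set $S$ is finite, and by (P3) Lemma
\ref{sep} applies to it. Let $N'\to N$ be the cover given by $\Gamma'$,
let $M'\to M$ be the induced cover, and lift $\om$, $J$ and $\varphi$.

A closed orbit $c$ in $N'$ covers a closed orbit $\delta$ in $N$ with some
degree $k$, so a conjugate of $\delta^k$ lies in $\Gamma'$. If
$\al(c)\leq\ell$, then (a) forces $\delta=\gamma$, and hence $k=1$. Such
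an orbit exists because $\gamma\in\Gamma'$. Thus $\ell$ is the least
value of $\al$ on closed orbits of $N'$, and every orbit attaining it has
index $i(\gamma)$. By (P4) the sum of these indices is nonzero.

Lemma \ref{small} gives a nonconstant holomorphic torus in $M'$ of area
at most $\ell$. Let $u$ be its projection to $M$, with $g$ and $d$ as in
Lemma \ref{homot}. A conjugate of $g$ lies in $\Gamma'$, so by (b) the
element $g$ is conjugate to some $\gamma^k$, and $k\geq1$ since
$\al(g)>0$. The area of $u$ is $dk\ell\leq\ell$. Hence $d=k=1$, and $u$
is homotopic to $T_\gamma$.

Next we show that $u$ is an embedding. Write $u$ as a cover of a simple
curve $v$. There are no spheres, so $v$ is a torus. The image of its
fundamental group in $\Gamma$ is abelian and contains $\gamma$, so it
equals $\langle\gamma\rangle$ by (P3). By Lemma \ref{homot} the area of
$v$ is at least $\ell$, and therefore $u$ is simple. The torus $T_\gamma$
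lifts to $M'$, so $K\cdot[T_\gamma]=0$ by Lemma \ref{small}. Also
$[T_c]\cdot[T_{c'}]=0$ for all loops $c,c'$, since two loops in $N$ can be
made disjoint. The adjunction formula now shows that $u$ is an embedding.
Let $Z_\gamma$ be its image.

For $\delta\neq\gamma$ the tori $Z_\delta$ and $Z_\gamma$ are different,
by (P3). Their intersection number is zero, so they are disjoint by
positivity of intersections. \QED

Counting periodic orbits of a pseudo--Anosov map, we get the following.

\begin{cor}
Suppose that $\al$ is a primitive integral class, and let $\lambda>1$ be
the dilatation of its monodromy. For a tamed $J$ let $n_J(E)\leq\infty$
be the supremum of the sizes of families of disjoint, pairwise
nonhomotopic, embedded $J$--holomorphic tori of area at most $E$. Then
$\liminf_{E\to\infty}E^{-1}\log n_J(E)\geq\log\lambda$.
\end{cor}

\section{Holomorphic cylinders and orbits of the flow}

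The areas of the tori $Z_\gamma$ are unbounded, so Gromov's compactness
theorem does not apply to them directly. In this section we show that
the area is spread evenly along each of them.

Fix $J$ and give $M$ the metric $\frac12(\om(v,Jw)+\om(w,Jv))$. Holomorphic
curves are conformal for this metric, and their Riemannian and symplectic
areas agree. Let $p:\widehat M\to\HH^3$ be the pullback of the bundle $M$.
It is a regular cover of $M$ with group $\Gamma$, and $\pi_1\widehat M=\Z$
is generated by a fiber. We regard the primitive $f$ of (P1) also as a
function on $\widehat M$. It is Lipschitz on both spaces, and
$f(gx)=f(x)+\al(g)$. Choose $\kappa>0$ with $|df|\leq\kappa$ on
$\widehat M$.

\begin{lemma}\label{area}
For every $L$ there is a constant $B(L)\geq1$ with the following property.
Let $v$ be a smooth map of a compact annulus to $\widehat M$ whose boundary
loops generate $\pi_1\widehat M$ and have length at most $L$. If $x_0$ and
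$x_1$ are points of the two boundary loops, then
$$
\Big|\int v^*\om\Big|\leq|f(x_1)-f(x_0)|+B(L).
$$
\end{lemma}

{\bf Proof}. Modulo $\Gamma$, loops of length at most $L$ form a totally
bounded set in the uniform metric. Hence each boundary loop can be joined
to the fiber through $x_i$ by an annulus whose area is bounded in terms
of $L$. So we may assume that the boundary loops are fibers.

The form $\om-\bar\om$ is exact on $M$, so it has a bounded primitive.
Replacing $\om$ by $\bar\om$ therefore changes the integral by a bounded
amount. As $H_2(\widehat M)=0$, we may then replace $v$ by the union of
the fibers over a path from $p(x_0)$ to $p(x_1)$. The integral of
$\bar\om$ over this annulus is $\pm(f(x_1)-f(x_0))$. \QED

The fundamental group of $Z_\gamma$ maps isomorphically onto the preimage
of $\langle\gamma\rangle$ in $\pi_1M$. Thus each component of the preimage
of $Z_\gamma$ in $\widehat M$ is an embedded cylinder. We parametrize it
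by a holomorphic map $u:\R\times S^1\to\widehat M$. There is a translation
$\tau$ of $\R\times S^1$ with $u\circ\tau=\gamma\circ u$, where $\gamma$
is the appropriate representative of its conjugacy class. The function
$F=f\circ u$ is proper and satisfies $F\circ\tau=F+\al(\gamma)$.

\begin{lemma}\label{unif}
There is a constant $C_1$, independent of $\gamma$, such that all these
cylinders satisfy
\begin{equation}\label{bounds}
|du|\leq C_1,\qquad |F(s',0)-F(s,0)|\geq C_1^{-1}|s'-s|-C_1
\end{equation}
for all $s,s'\in\R$.
\end{lemma}

{\bf Proof}. Lengths and areas are taken in the metric induced by $u$,
unless we call them flat. Call a circle in $\R\times S^1$ {\it short} if
it is a noncontractible component of a regular level of $F$ and has
length at most $4\kappa$. Put $B=B(4\kappa)$ and $\ell=\al(\gamma)$.

We first find short circles at bounded intervals. The set
$F^{-1}[0,\ell)$ is a fundamental domain for $\tau$, so its area is
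$\ell$. By the coarea formula some regular level of $F$ has total length
at most $\kappa$. This level separates the two ends of the cylinder, so
it contains a short circle. The translates of this circle under $\tau$
are disjoint and cut the cylinder into annuli.

Suppose that an annulus is bounded by short circles at levels $t$ and
$t+G$, where $G\geq3B$. By Lemma \ref{area} its area is at most $G+B$.
Apply the coarea formula on the middle third of the interval $[t,t+G]$.
It gives a regular level whose intersection with the annulus has length
at most
$$
\frac{\kappa(G+B)}{G/3}\leq4\kappa .
$$
This intersection separates the two boundary circles, so it contains a
short circle. Cutting along it, we get two annuli whose gaps between
levels lie in $[G/3,2G/3]$.

After finitely many such cuts in each annulus we obtain consecutive short
circles $\sigma_j$, $j\in\Z$, at levels $t_j$ with
$$
\delta\leq t_{j+1}-t_j\leq3B .
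$$
Here $\delta>0$ is the smaller of $1$ and the least value of $\al$ on a
closed orbit. By Lemma \ref{area} the annulus between $\sigma_j$ and
$\sigma_{j+1}$ has area at most $4B$.

Next we compare this decomposition with the flat one. Let $R$ be the
annulus between $\sigma_j$ and $\sigma_{j+k}$. Its area is at most $4kB$,
and each path joining its boundary circles has length at least
$k\delta/\kappa$. So the extremal length of these paths is at least
$k\delta^2/(4\kappa^2B)$.

Suppose that a strip $[s,s+1]\times S^1$ meets both boundary circles of
$R$. Then every core curve of $R$ meets the strip, and hence has flat
length at least $1$ inside $[s-1,s+2]\times S^1$. The flat area of this
region is $3$, so the extremal length of the core curves is at least
$1/3$. The two extremal lengths are reciprocal, and therefore
$k\leq12\kappa^2B/\delta^2$. Thus the area of $u$ on a strip of width one
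is bounded independently of $s$ and $\gamma$.

If $|du|$ were not uniformly bounded, the usual rescaling argument would
now produce a nonconstant holomorphic plane of finite area in $M$. By
removal of singularities it would extend to a sphere, which is impossible.
This proves the first inequality in (\ref{bounds}).

Finally, every noncontractible loop in $\widehat M$ has length at least
some $\epsilon>0$. In the coordinates $(s,\theta)$ we have
$u^*\om=|\partial_\theta u|^2\,ds\wedge d\theta$, so the area of $u$ on
$[s,s']\times S^1$ is at least $\epsilon^2|s'-s|$. The boundary loops of
this annulus have bounded length by the first inequality. Lemma
\ref{area} gives the second inequality, after enlarging $C_1$. \QED

\begin{thm}\label{shadow}
Let $\om$ be any symplectic form on $M$ and let $J$ be any almost complex
structure tamed by $\om$. There are a constant $C$ and a
$\Gamma$--invariant family $\mathcal L$ of properly embedded
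$J$--holomorphic cylinders in $\widehat M$ such that:
\begin{enumerate}
\item[{\rm(1)}] different members of $\mathcal L$ are disjoint, and their
union is the preimage of the closure of $\bigcup_\gamma Z_\gamma$;
\item[{\rm(2)}] for every flow line $O\subset\HH^3$ of $\varphi$ there is
$Z\in\mathcal L$ such that the Hausdorff distance between $p(Z)$ and $O$
is at most $C$;
\item[{\rm(3)}] every $Z\in\mathcal L$ is related in this way to some flow
line.
\end{enumerate}
\end{thm}

{\bf Proof}. Let $u$ be a lift of $Z_\gamma$. Since $p$ and $f$ are
Lipschitz, (\ref{bounds}) shows that $s\mapsto p(u(s,0))$ is a
quasigeodesic in $\HH^3$, with constants independent of $\gamma$. By (P1)
and compactness of $N$, flow lines are uniform quasigeodesics as well. The
cylinder $u$ and the corresponding lift $O_u$ of $\gamma$ are preserved by
the same element of $\Gamma$, so the two quasigeodesics have the same
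endpoints. By the Morse lemma and the bound on $|du|$, the Hausdorff
distance between $p(u(\R\times S^1))$ and $O_u$ is at most a constant $C$
independent of $\gamma$.

Let $\mathcal L$ consist of the images of all $C^\infty_{loc}$ limits of
sequences of such lifts, with arbitrary holomorphic parametrizations. By
(\ref{bounds}) and elliptic regularity, any sequence $u_n$ with $u_n(0,0)$
bounded has a convergent subsequence. The limit again satisfies
(\ref{bounds}), so it is proper. This also identifies the union of
$\mathcal L$ as in (1).

Passing to a further subsequence, we may assume that the lines $O_{u_n}$
converge to a flow line $O$. All the curves involved are uniform
quasigeodesics, so the bound on the Hausdorff distance passes to the
limit. This proves (3). By (P2), every flow line is a limit of lifts of
closed orbits. Parametrize the corresponding cylinders so that
$p(u_n(0,0))$ stays bounded. A convergent subsequence gives (2).

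It remains to prove embeddedness and disjointness. Let $u=\lim u_n$. The
proper map $u$ factors through a simple curve. Since $f$ tends to
opposite infinities along the two ends, the domain of that curve is again
a cylinder, and the factorization is an unbranched cover. The loop
$u(0,\cdot)$ generates $\pi_1\widehat M$, so the degree is one and $u$ is
simple. Double points and critical points of a simple holomorphic curve
in dimension four contribute positively to its local self--intersection
number. A nearby holomorphic map therefore cannot be an embedding if
$u$ has such a point \cite[Appendix E]{MS}. As the $u_n$ are embeddings,
so is $u$.

Now let $u=\lim u_n$ and $v=\lim v_n$ have different images, and suppose
that they meet. The intersection is isolated and positive, so $u_n$ and
$v_n$ meet nearby for large $n$. By Theorem \ref{tori} they then have the
same image, and differ by an automorphism of the cylinder. These
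automorphisms stay in a compact set, since the preimages of the
intersection point remain bounded. So $u$ and $v$ have the same image,
a contradiction. \QED

\section{Almost complex structures}

We now apply Theorem \ref{tori} to the space of symplectic forms. For an
almost complex structure $J$ let $\mathcal K_J\subset H^2(M,\R)$ be the
set of classes of symplectic forms which tame $J$. Define a linear map
$$
P:H_1(N,\R)\to H^2(M,\R),\qquad P[c]=PD[T_c].
$$
Up to sign, $P$ is Poincar\'e duality followed by $\pi^*$. By the Gysin
sequence its image is the kernel of $\pi_*:H^2(M,\R)\to H^1(N,\R)$.

\begin{lemma}\label{infl}
Let $a\in\mathcal K_J$, and let $\mathcal C$ be the cone of {\rm(P2)} for
the face containing $\pi_*a$. Then $a+P(\mathcal C)\subset\mathcal K_J$.
\end{lemma}

{\bf Proof}. The tame inflation lemma \cite{MD3,CPP} says that if $Z$ is a
closed embedded $J$--holomorphic curve with $Z\cdot Z=0$ and
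$a\in\mathcal K_J$, then $a+t\,PD[Z]\in\mathcal K_J$ for all $t\geq0$. An
element of $\mathcal C$ is a finite combination of closed orbits with
nonnegative coefficients. Apply the inflation lemma to the corresponding
tori $Z_\gamma$, one after another. \QED

Let $S_a$ be the space of all symplectic forms in the class $a$, and let
$S^\al$ be the space of all symplectic forms with $\pi_*[\om]=\al$. Let
$\mathcal A_a$ and $\mathcal A^\al$ be the sets of almost complex
structures tamed by some form in $S_a$ and $S^\al$, respectively. They are
open sets in the space of all almost complex structures.

Consider the space of pairs $(\om,J)$ such that $\om\in S_a$ tames $J$.
Its projection to $S_a$ has contractible fibers, and its projection to
$\mathcal A_a$ has convex fibers. Both projections are weak homotopy
equivalences \cite{MD3}, so $S_a$ and $\mathcal A_a$ are weakly
equivalent. The same argument applies to $S^\al$ and $\mathcal A^\al$.

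For $c\in\mathcal C$, Lemma \ref{infl} gives an inclusion
$\mathcal A_a\subset\mathcal A_{a+P(c)}$. We call the resulting maps
$\pi_kS_a\to\pi_kS_{a+P(c)}$ {\it stabilization}. On $\pi_0$ it replaces a
form by a form in the class $a+P(c)$ which tames a common almost complex
structure with it.

\begin{thm}\label{stab}
Let $a$ be a symplectic class on $M$, let $\al=\pi_*a$, and let $c$ be an
interior point of $\mathcal C$. For every $k\geq0$, and any base point in
$S_a$, stabilization induces an isomorphism (a bijection if $k=0$)
$$
\varinjlim_{j}\ \pi_k\big(S_{a+jP(c)}\big)\ \cong\ \pi_k\big(S^\al\big).
$$
In particular, two forms in $S_a$ are joined by a homotopy along which
$\pi_*[\om_t]$ is constant if and only if they become isotopic after
stabilization.
\end{thm}

{\bf Proof}. Let $J\in\mathcal A^\al$, and choose $b\in\mathcal K_J$ with
$\pi_*b=\al$. Then $a-b=P(e)$ for some $e\in H_1(N,\R)$. For large $j$ we
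have $e+jc\in\mathcal C$, so Lemma \ref{infl} gives
$$
a+jP(c)=b+P(e+jc)\in\mathcal K_J .
$$
Thus $\mathcal A^\al$ is the increasing union of the open sets
$\mathcal A_{a+jP(c)}$. Every compact subset lies in one of them, and the
statement about homotopy groups follows. The last assertion is the case
$k=0$. \QED

\noindent {\bf Remark}. For invariant forms, the set of those with a given
contraction $\iota_X\om$ is convex \cite{HW}. Theorem \ref{stab} is a
counterpart of this fact for arbitrary forms: after stabilization, the part
of the cohomology class which is not recorded by $\al$ has no effect on
the homotopy groups.

\end{document}
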